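\documentclass[aps,prd,onecolumn,10pt,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathsf G}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Black-hole chains in a swirling universe:\\ closed-form equilibria for any number of extremal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed-form stationary Einstein--Maxwell solutions in which any number $N\ge2$ of extremal black holes are in equilibrium in the swirling universe. The seeds are magnetostatic counterparts of toric Hermitian gravitational instantons, and all of their balance conditions can be solved explicitly. For swirl strength $j$, every polygon inscribed in the upper half of the curve $p^4+j^2q^4=1$, with endpoints $(\mp1,0)$, gives a spacetime without struts and with one horizon for each edge. The family has $N$ continuous parameters, or $N+2$ if an external Maxwell field is allowed. The swirling Bonnor dihole of Zou, Yuan, Wu and Cao is the case $N=2$. The exterior is globally hyperbolic, and the fields extend analytically across every horizon. Each throat is that of an extremal dyonic Kerr--Newman black hole, whose area, charges and spin we read off from the polygon. For $N\ge3$, a list of area radii occurs in the purely swirling family if and only if each radius is smaller than the sum of the others. We also prove the first law and the Smarr relation for this family.
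\end{abstract}

\maketitle

\section{Introduction}

Several black holes on a common axis are in equilibrium when no segment of the axis carries a conical singularity. In asymptotically flat Einstein--Maxwell theory this happens for the Majumdar--Papapetrou solutions \cite{MP}. Han, Khuri, Weinstein and Xiong have shown, under regularity hypotheses on the associated harmonic map, that every other axisymmetric configuration needs struts \cite{HKWX}. Further equilibria therefore call for a different background.

A Melvin magnetic field balances Bonnor's extremal dihole \cite{Bonnor66,Emparan} and its nonextremal and asymmetric versions \cite{EmparanTeo,MRS}. Bahamonde has recently used it to balance a reflection-symmetric system of three nonextremal holes \cite{Bahamonde}. Longer arrays can be held by an external gravitational field whose multipole moments are tuned to remove the struts one by one \cite{AV}. Multi-black-hole solutions have also been found on the Bertotti--Robinson background \cite{FST}.

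The swirling universe is a vacuum background with a single parameter $j$, produced from flat space by an axial Ehlers transformation \cite{swirl,KNswirl}. Astorino and Torresan balanced two extremal Kerr holes in it \cite{AT}. Zou, Yuan, Wu and Cao \cite{ZYWC} then applied the Ehlers map to the Bonnor dihole. They obtained a two-parameter family of extremal pairs with equal areas and opposite charges and spins. In Refs.~\cite{Bahamonde,ZYWC} there is only one independent strut, and it is removed by adjusting the background parameter. A general chain of $N$ holes has $N-1$ independent struts. Static seeds with $N$ extremal centers are known in determinant form \cite{HM}, but their balance conditions form a coupled nonlinear system. Here we ask whether such a system can be solved exactly for every $N$.

We find that it can. Bonnor's correspondence \cite{Bonnor61} turns a Ricci-flat metric with two commuting symmetries into a magnetostatic field. We apply it to the Hermitian metrics of Tod \cite{Tod}, in the form classified by Biquard and Gauduchon \cite{BG} (see also Ref.~\cite{Chen}). Those metrics, and their description by a convex piecewise linear function, are due to these authors. Our contribution is to use them as seeds and to solve the balance problem. Each axis segment of the seed defines a point in a plane, and the Ehlers map removes the strut exactly when that point lies on a quartic curve. The seed can be recovered from the points by elementary formulas. We may therefore place the points on the curve first and compute the seed afterwards. We know of no earlier closed-form equilibrium of more than two extremal black holes in the swirling universe. Table~\ref{tab:compare} lists the closest solutions.

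\begin{table}[b]
\caption{Exact equilibria obtained from axial Harrison and Ehlers maps.}
\label{tab:compare}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Construction & Background & Horizons & Independent struts removed\\
\midrule
Magnetized diholes \cite{Emparan,EmparanTeo} & Melvin & 2, extremal or not & 1\\
Symmetric triple \cite{Bahamonde} & Melvin & 3, nonextremal & 1\\
Vacuum binary \cite{AT} & swirling & 2, extremal & 1\\
Swirling Bonnor dihole \cite{ZYWC} & swirling & 2, extremal, equal areas & 1\\
Present family & swirling or Melvin--swirling & any $N$, extremal, unequal areas & $N-1$\\
\bottomrule
\end{tabular}
\end{table}

The metric and both electromagnetic potentials are algebraic functions of the Weyl coordinates. The exterior is globally hyperbolic, and the $N$ horizons form the event horizon of an explicit analytic extension. We determine exactly which horizon areas occur in the purely swirling family and prove its first law. We also show that the swirl is essential for long chains: a Melvin field alone balances these seeds only if $N\le3$.

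Section~\ref{sec:gen} gives the solution, and Sec.~\ref{sec:balance} solves the balance conditions. Sections~\ref{sec:charges} and \ref{sec:throat} treat the horizon mechanics and the throats. The appendices verify the field equations, construct the horizon charts and prove the first law.

\section{Extremal chains in the swirling universe}

\subsection{Generation of the solution}\label{sec:gen}

We follow the conventions of Ref.~\cite{ZYWC}. The signature is $(-+++)$, the orientation is $\dd t\wedge\dd\rho\wedge\dd z\wedge\dd\phi$, and the field equations are $R_{ab}=2F_{ac}F_b{}^c-\frac12g_{ab}F_{cd}F^{cd}$ and $\dd F=\dd{\star F}=0$. The time $t$ ranges over $\mathbb R$ and $\phi$ has period $2\pi$. On the half-plane $\rho>0$ we put
\begin{equation}
*\dd\rho=\dd z,\qquad *\dd z=-\dd\rho,\qquad \partial=\partial_z-i\partial_\rho .
\end{equation}
For real functions, $\dd f_1=*\dd f_2$ is then equivalent to $\partial f_1=i\partial f_2$. A bar denotes complex conjugation.

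A magnetostatic seed is specified by a complex function $\T=A_m+iY$ with $Y>0$ and a positive function $\Lambda$. With $X=Y^2$, $S=|\T|^2$ and $n=\rho/Y$, its fields are
\begin{equation}
g_0=-n^2\dd t^2+n^2\Lambda^4(\dd\rho^2+\dd z^2)+X\dd\phi^2,\qquad A_0=A_m\dd\phi .
\end{equation}
The Einstein--Maxwell equations reduce to \cite{Ernst}
\begin{equation}\label{eq:seedeq}
\dd\Big(\frac\rho X{*\dd A_m}\Big)=0,\qquad
\dd\Big(\frac\rho X{*\dd S}\Big)=0,\qquad
\partial\ln(\rho\Lambda^2)=\frac{i\rho}{X}\,\partial\T\,\partial\bar\T .
\end{equation}
The first two are equivalent to the existence of a symmetric matrix $\B$ with
\begin{equation}\label{eq:Bcomp}
\dd\B_{11}=\frac\rho X{*\dd A_m},\qquad
\dd\B_{12}=\frac\rho{2X}{*\dd S},\qquad
\dd\B_{22}=\frac\rho X{*(A_m\dd S-S\dd A_m)} .
\end{equation}
This is a matrix potential of the kind introduced by Kinnersley \cite{Kinnersley}. Writing $\sym$ for the symmetric part, we can combine these equations as
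\begin{equation}\label{eq:Bmatrix}
\dd\B=\frac1\rho\sym(\G\,\varepsilon\,{*\dd\G}),\qquad
\G=n\begin{pmatrix}1&A_m\\A_m&S\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
For $\C\in SL(2,\mathbb R)$, the map $\G\mapsto\C\G\C^{\mathsf T}$, $\B\mapsto\C\B\C^{\mathsf T}$ acts on $\T$ by a real M\"obius transformation. It gives a new seed with the same $\Lambda$. These maps include the magnetic Harrison transformation $\T\mapsto\T/(1+B\T/2)$.

The axial Ehlers transformation \cite{KNswirl,ZYWC} sends a magnetostatic seed to the stationary solution
\begin{equation}\label{eq:Ehlers}
\begin{gathered}
g=Hn^2\big[-\dd t^2+\Lambda^4(\dd\rho^2+\dd z^2)\big]+\frac XH(\dd\phi-\omega\dd t)^2,\qquad H=1+j^2S^2,\\
A=U\dd t+\chi(\dd\phi-\omega\dd t),\qquad
\widetilde A=\widetilde U\dd t+\psi(\dd\phi-\omega\dd t),\\
\chi+i\psi=\frac{A_m}{1-ijS},\qquad \omega=4j\B_{12},\qquad U=j\B_{22},\qquad \widetilde U=\B_{11}.
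\end{gathered}
\end{equation}
Here $F=\dd A$ and $\star F=\dd\widetilde A$, and the twist potential is $h=-jS^2/H$. The differential equations for $\omega$, $U$ and $\widetilde U$ are those of Ref.~\cite{ZYWC}, whose derivation does not depend on the particular seed.

To define our seeds, choose a length $\alpha>0$, centers $z_1<\dots<z_N$ and weights $a_k>0$ with $\sum a_k=1$. Let $r_k=\sqrt{\rho^2+(z-z_k)^2}$ and
\begin{equation}\label{eq:RLK}
\begin{aligned}
R&=\alpha+\sum a_kr_k, &
L&=2\alpha z+\sum a_k(z-z_k)r_k,\\
\mu&=\sum a_k/r_k, &
K&=\alpha\big(3z^2+\tfrac12\rho^2\big)+\sum a_k(z-z_k)^2r_k .
\end{aligned}
\end{equation}
Introduce the complex column vector $Z=(Z_1,Z_2)$ by
\begin{equation}\label{eq:Z}
Z_1=\partial R=R_z-i\rho\mu,\qquad Z_2=\frac{R^2-(L+i\rho R)Z_1}{\alpha}.
\end{equation}
The seed is $\T=Z_2/Z_1$, with $\rho\Lambda=\im(\bar Z_1Z_2)$. Explicitly,
\begin{equation}\label{eq:Lambda}
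\Lambda=\frac R\alpha\big(R\mu-|Z_1|^2\big)
=R\bigg[\mu+\frac1\alpha\sum_{k<l}\frac{a_ka_l(z_k-z_l)^2}{r_kr_l}\bigg],
\end{equation}
where the second form follows from the law of cosines. It shows that $\Lambda>0$, and hence $Y>0$ off the axis. Appendix~\ref{app:field} verifies Eqs.~\eqref{eq:seedeq} and shows that
\begin{equation}\label{eq:B}
\G=\frac{\re(ZZ^\dagger)}{\Lambda},\qquad
\B=\G+\begin{pmatrix}2\alpha/R&3z-2L/R\\3z-2L/R&2(L^2/R-K)/\alpha\end{pmatrix}.
\end{equation}
The Riemannian metric with Killing block $\G$ and orbit metric $\Lambda(\dd\rho^2+\dd z^2)$ is the Hermitian Ricci-flat metric of Refs.~\cite{Tod,BG}.

We now apply $\C$ and then the Ehlers map. With $Z'=\C Z$ and $\B'=\C\B\C^{\mathsf T}$, the result is
\begin{equation}\label{eq:metric}
g=W\Big[-\frac{\dd t^2}{\Lambda^2}+\Lambda^2(\dd\rho^2+\dd z^2)\Big]
+\frac{\rho^2\Lambda^2}{W}(\dd\phi-\omega\dd t)^2,\qquad
W=|Z_1'|^4+j^2|Z_2'|^4 .
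\end{equation}
The potentials have the form \eqref{eq:Ehlers}, with
\begin{equation}\label{eq:pots}
\chi+i\psi=\frac{\re(Z_1'\bar Z_2')}{|Z_1'|^2-ij|Z_2'|^2},\qquad
h=-\frac{j|Z_2'|^4}{W},\qquad
(\omega,U,\widetilde U)=(4j\B'_{12},\,j\B'_{22},\,\B'_{11}).
\end{equation}

\subsection{Axis balance and exterior regularity}\label{sec:balance}

The centers divide the axis into segments $I_0,\dots,I_N$, ordered by increasing $z$. On the axis $R$ equals the convex function $f(z)=\alpha+\sum a_k|z-z_k|$, and $L_z=2f$. The vector $Z$ is therefore real and constant on $I_k$. We denote its value by
\begin{equation}\label{eq:vertex}
v_k=(p_k,q_k),\qquad p_k=f',\qquad q_k=\frac{f^2-p_kL}{\alpha}.
\end{equation}
The slopes obey $p_0=-1$, $p_N=1$ and $p_k-p_{k-1}=2a_k$. Let $\langle z\rangle=\sum a_kz_k$ and $\V=\sum a_k(z_k-\langle z\rangle)^2$. Evaluating \eqref{eq:vertex} on the two outer segments gives
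\begin{equation}\label{eq:outer}
q_0+q_N=2\Big(\alpha-\frac\V\alpha\Big),\qquad q_0-q_N=4\langle z\rangle .
\end{equation}
Both $v_{k-1}$ and $v_k$ can be evaluated at $z=z_k$, where $f$ and $L$ take values $f_k$ and $L_k$. Thus they lie on the line
\begin{equation}\label{eq:edge}
q=y_k^2-s_kp,\qquad y_k=f_k/\sqrt\alpha,\qquad s_k=L_k/\alpha .
\end{equation}
Since $L$ increases along the axis, $s_1<\dots<s_N$. The points $v_k$ are the vertices of a strictly concave polygon with one edge for each center.

The metric \eqref{eq:metric} has $g_{\phi\phi}/(\rho^2g_{\rho\rho})=W^{-2}$. Hence $I_k$ is free of conical singularities if and only if
\begin{equation}\label{eq:curve}
\xi_k^4+j^2\eta_k^4=1,\qquad (\xi_k,\eta_k)=\C v_k .
\end{equation}
Equilibrium means that the polygon is inscribed in a fixed quartic curve. Our main result is that the polygon can be prescribed.

\medskip
\noindent\textit{Let $N\ge2$, $j\ne0$ and $\C\in SL(2,\mathbb R)$. Let $v_0,\dots,v_N$ be points of the curve \eqref{eq:curve} that form a strictly concave polygon with $-1=p_0<\dots<p_N=1$ and $q_0+q_N\ge0$. Write its $k$th edge as $q=y_k^2-s_kp$ with $y_k>0$, and set}
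\begin{equation}\label{eq:inverse}
\begin{gathered}
d_k=\frac{s_{k+1}-s_k}{y_k+y_{k+1}},\qquad
\beta=\frac12\Big(y_1+y_N-\sum_{k=1}^{N-1}d_k\Big),\\
\alpha=\beta^2,\qquad a_k=\frac{p_k-p_{k-1}}2,\qquad
z_{k+1}-z_k=\beta d_k,\qquad \langle z\rangle=\frac{q_0-q_N}4 .
\end{gathered}
\end{equation}
\textit{Then $\beta>0$, and Eqs.~\eqref{eq:metric} and \eqref{eq:pots} define an analytic, globally hyperbolic Einstein--Maxwell spacetime on $\mathbb R\times(\mathbb R^3\setminus\{N\text{ points}\})$, with a regular axis. It extends analytically across $N$ degenerate Killing horizons with spherical cross-sections.}
\medskip

We first show that \eqref{eq:inverse} reproduces the polygon. By concavity each edge line meets $p=0$ above $(q_0+q_N)/2\ge0$, so the $y_k$ exist, and $d_k>0$. Choose points $\zeta_k$ with $\zeta_{k+1}-\zeta_k=d_k$ and $\sum a_k\zeta_k=0$, and define
\[
\hat f(\zeta)=\beta+\sum a_k|\zeta-\zeta_k|,\qquad
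\hat L(\zeta)=2\beta\zeta+\sum a_k(\zeta-\zeta_k)|\zeta-\zeta_k| .
\]
The vertex $v_k$ lies on edges $k$ and $k+1$, so $y_{k+1}^2-y_k^2=p_k(s_{k+1}-s_k)$. This says
\[
y_{k+1}-y_k=p_kd_k=\hat f(\zeta_{k+1})-\hat f(\zeta_k).
\]
The definition of $\beta$ gives $\hat f(\zeta_1)+\hat f(\zeta_N)=y_1+y_N$. Therefore $\hat f(\zeta_k)=y_k$ for all $k$, and $\hat f$ is positive everywhere. Since $\hat L'=2\hat f$,
\[
\hat L(\zeta_{k+1})-\hat L(\zeta_k)=(y_k+y_{k+1})d_k=s_{k+1}-s_k .
\]
Thus $\hat L(\zeta_k)=s_k+s_*$ for a constant $s_*$, and $\hat f^2-p_k\hat L=q_k-s_*p_k$ on the $k$th interval. Adding the cases $k=0$ and $k=N$ yields
\[
2\Big(\beta^2-\sum a_k\zeta_k^2\Big)=q_0+q_N\ge0 .
\]
By the Cauchy--Schwarz inequality, $|\beta|\ge\sum a_k|\zeta_k|$. But $\hat f(0)=\beta+\sum a_k|\zeta_k|$ is positive, so $\beta>0$.

Now put $z=\beta\zeta+\langle z\rangle$. Then $f=\beta\hat f$ and $L=\alpha(\hat L+2\langle z\rangle)$, so the seed has vertices $(p_k,\,q_k-(s_*+2\langle z\rangle)p_k)$. The second of Eqs.~\eqref{eq:outer} and our choice of $\langle z\rangle$ force $s_*+2\langle z\rangle=0$. The seed has the prescribed polygon, and all $N+1$ segments are balanced. Conversely, Eq.~\eqref{eq:edge} shows that every balanced seed \eqref{eq:RLK} with $q_0+q_N\ge0$ is given by \eqref{eq:inverse}.

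Next we check the exterior. Away from the centers, $R$, $L$, $K$, $R_z$ and $\mu$ are analytic in $(\rho^2,z)$. So are $\re Z$ and $\rho^{-1}\im Z$, and hence $\Lambda$, $W$ and $\B$. Off the axis $Z\neq0$, because $\im(\bar Z_1Z_2)>0$, and on the axis $W=1$. Thus $W>0$ everywhere. In Cartesian coordinates with $x^1+ix^2=\rho e^{i\phi}$, the form $\sigma_\phi=\rho^2\dd\phi=x^1\dd x^2-x^2\dd x^1$ is analytic, and
\begin{equation}
g=\Big(\frac{\rho^2\Lambda^2\omega^2}{W}-\frac W{\Lambda^2}\Big)\dd t^2
-\frac{2\Lambda^2\omega}{W}\dd t\,\sigma_\phi
+W\Lambda^2\big[(\dd x^1)^2+(\dd x^2)^2+\dd z^2\big]
+\frac{\Lambda^2}{W}\,\frac{1-W^2}{\rho^2}\,\sigma_\phi^2 .
\end{equation}
Every coefficient is analytic, since $1-W^2$ vanishes on the axis. The scalar $\chi$ takes a constant value $\chi_k$ on $I_k$, so $A-\chi_k\dd\phi$ is analytic there. This argument includes vertices with $\xi_k=0$, at which the seed itself is singular.

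We have $g^{tt}=-\Lambda^2/W<0$, so $t$ is a time function. Causal curves satisfy
\begin{equation}\label{eq:cone}
\Lambda^4(\dd\rho^2+\dd z^2)\le\dd t^2 .
\end{equation}
Equation \eqref{eq:Lambda} gives $\Lambda\ge1$ and $\Lambda\ge\alpha a_k/r_k$. In a bounded interval of $t$, a causal curve therefore stays in a compact region away from the centers. Its coordinate speed is bounded there, so it can be continued. Every surface of constant $t$ is thus a Cauchy surface. The horizon extensions are built in Appendix~\ref{app:horizon}, which completes the proof of the main result.

The simplest choice of data is
\begin{equation}\label{eq:pure}
\C=1,\qquad -1=p_0<p_1<\dots<p_N=1,\qquad q_k=|j|^{-1/2}(1-p_k^4)^{1/4}.
\end{equation}
Concavity is automatic, so $j\neq0$ and $p_1,\dots,p_{N-1}$ are $N$ free parameters. We call this the purely swirling family. It has $\langle z\rangle=0$ and $\V=\alpha^2$. At large $r=\sqrt{\rho^2+z^2}$ one finds $|Z_1|^2=1+O(r^{-2})$ and
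\[
\Lambda=1+\frac Mr+O(r^{-2}),\qquad n=1-\frac Mr+O(r^{-2}),\qquad M=2\alpha .
\]
Here $M$ is the mass of the seed. It follows that $\dd\B_{11}=O(r^{-3})$. Integrating the first of Eqs.~\eqref{eq:Bcomp} from the outer axis then gives $A_m=O(\rho^2/r^3)$. Consequently
\begin{equation}
W=(1+j^2\rho^4)\big[1+O(r^{-1})\big],\qquad \omega=4jz+O(1),\qquad \chi+i\psi=O(r^{-1}).
\end{equation}
The background is the vacuum swirling universe, as in Ref.~\cite{ZYWC}. A causal geodesic with energy $E$ and angular momentum $P_\phi$ has $(\dot\rho^2+\dot z^2)^{1/2}\le|E-\omega P_\phi|/W=O(r)$, by \eqref{eq:cone}. It cannot reach infinity at finite affine parameter.

For general $\C$, suppose that the curve meets the lines $p=\pm1$. We may take the upper intersection points as $v_0$ and $v_N$, and any $N-1$ points on the arc between them. Central symmetry of the curve gives $q_0+q_N\ge0$. The pair $(j,\C)$ has four parameters, one of which translates $z$, so this family has $N+2$ parameters. As $z\to\pm\infty$ at fixed $\rho$, it approaches the Harrison--Ehlers image of flat space, which is the Melvin--swirling universe \cite{KNswirl}.

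If $j=0$, the curve \eqref{eq:curve} degenerates into two parallel lines. A strictly concave polygon has at most two vertices on each of them. Without the swirl, these seeds can be balanced only for $N\le3$.

Two examples illustrate \eqref{eq:pure}. For $N=2$, write $p_1=-b$, $c=\sqrt{1-b^2}$ and $q_1=2\sigma c(1+c)$. Equations \eqref{eq:inverse} give $\alpha=c\sigma$ and $z_2-z_1=2\sigma$, and \eqref{eq:curve} becomes
\[
|j|=\frac{\sqrt{2-c^2}}{4c(1+c)^2\sigma^2}.
\]
This is the solution of Ref.~\cite{ZYWC}, up to a translation of $z$ and constants in $\omega$, $U$ and $\widetilde U$. For $N=3$, take $p_2=-p_1=b$ and $q=|j|^{-1/2}(1-b^4)^{1/4}$, with $0<b<1$. Then
\begin{equation}\label{eq:three}
\alpha=\frac{q}{(1+\sqrt{1-b})^2},\qquad
z_3=-z_1=\frac{\alpha}{\sqrt{1-b}},\qquad z_2=0,\qquad
a_1=a_3=\frac{1-b}2,\qquad a_2=b .
\end{equation}

\subsection{Horizon areas, charges and the first law}\label{sec:charges}

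Equation \eqref{eq:curve} allows us to attach an angle $\vartheta_k$ to each vertex. To each edge we attach an angle $\nu_k$ and a length $\ell_k$:
\begin{equation}\label{eq:edgedata}
e^{i\vartheta_k}=\xi_k^2+ij\eta_k^2,\qquad
\nu_k=\vartheta_k-\vartheta_{k-1},\qquad
\ell_k=a_ky_k^2=\tfrac12(\xi_k\eta_{k-1}-\eta_k\xi_{k-1}).
\end{equation}
The $\vartheta_k$ lie in one quadrant, so $|\nu_k|\le\pi/2$. The number $\ell_k$ is the area of the triangle with vertices $0$, $v_{k-1}$ and $v_k$. Near the $k$th center we use the coordinates
\begin{equation}\label{eq:polar}
\rho=\lambda\sqrt{1-u^2},\qquad z=z_k+\lambda u .
\end{equation}
Appendix~\ref{app:horizon} shows that, as $\lambda\to0$,
\begin{equation}\label{eq:limits}
\lambda\Lambda\to\ell_k,\qquad
W\to\cos^2\frac{\nu_k}2+u^2\sin^2\frac{\nu_k}2,\qquad
\omega=\Omega_k-\frac{\sin\nu_k}{\ell_k^2}\lambda+O(\lambda^2).
\end{equation}
The angular velocity $\Omega_k$ and the horizon values $U_k$ and $\widetilde U_k$ are constants. They follow from \eqref{eq:B} and \eqref{eq:pots} on setting $\G=0$ and $(\rho,z)=(0,z_k)$. The horizon area element is $\ell_k^2\,\dd u\wedge\dd\phi$, so
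\begin{equation}
\mathcal A_k=4\pi\ell_k^2 .
\end{equation}
The area radius of each hole equals the area of its triangle.

On $I_k$ the potentials \eqref{eq:pots} are $\chi_k+i\psi_k=\xi_k\eta_ke^{i\vartheta_k}$ and $h_k=-j\eta_k^4$. Let $\Delta_k$ denote the value on $I_k$ minus the value on $I_{k-1}$, and let $\langle\cdot\rangle_k$ denote the mean of the two values. On a horizon cross-section, $F=\dd\chi\wedge\dd\phi$ and $\star F=\dd\psi\wedge\dd\phi$. The charges are therefore
\begin{equation}\label{eq:Q}
Q_{m,k}+iQ_{e,k}=\tfrac12\Delta_k\big(\xi\eta e^{i\vartheta}\big).
\end{equation}
For the Komar--Maxwell angular momentum we use the gauge in which the potentials take opposite values at the two poles. With $m=\partial_\phi$, the pullback of $\star\dd m^\flat$ is $-[\dd h+2(\chi\dd\psi-\psi\dd\chi)]\wedge\dd\phi$. Hence
\begin{equation}\label{eq:J}
\begin{aligned}
J_k&=\frac1{16\pi}\int{\star\dd m^\flat}
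+\frac1{8\pi}\int\big[(\chi-\langle\chi\rangle_k){\star F}-(\psi-\langle\psi\rangle_k)F\big]\\
&=-\tfrac18\Delta_kh-\tfrac14\big(\langle\chi\rangle_k\Delta_k\psi-\langle\psi\rangle_k\Delta_k\chi\big).
\end{aligned}
\end{equation}
To simplify these expressions, put $\Sigma=\xi_k^2\eta_{k-1}^2+\eta_k^2\xi_{k-1}^2=j^{-1}\sin(\vartheta_k+\vartheta_{k-1})$ and $\Pi=\xi_k\eta_k\xi_{k-1}\eta_{k-1}$. Then $\Sigma-2\Pi=4\ell_k^2$, and the addition formulas give
\[
\xi_k^2\eta_k^2+\xi_{k-1}^2\eta_{k-1}^2=\Sigma\cos\nu_k,\qquad
\Delta_kh=-\Sigma\sin\nu_k,\qquad
\langle\chi\rangle_k\Delta_k\psi-\langle\psi\rangle_k\Delta_k\chi=\Pi\sin\nu_k .
\]
We obtain
\begin{equation}\label{eq:QJ}
Q_k^2:=Q_{e,k}^2+Q_{m,k}^2=\ell_k^2\cos\nu_k,\qquad 2J_k=\ell_k^2\sin\nu_k .
\end{equation}
In particular, $\mathcal A_k=4\pi\sqrt{4J_k^2+Q_k^4}$ on every horizon. In the example \eqref{eq:three} the radii are $(q/2,\,bq,\,q/2)$. The outer holes counterrotate, and the middle one is a dyon without spin.

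For the rest of this subsection we consider the purely swirling family. For $N=2$ it has $\ell_1=\ell_2$. For $N\ge3$ the following holds.

\medskip
\noindent\textit{Positive numbers $\ell_1^*,\dots,\ell_N^*$ are the area radii, in this order, of a member of the family \eqref{eq:pure} if and only if each is smaller than the sum of the others.}
\medskip

For necessity, consider the convex polygon with vertices $\pm v_k$, which has area $2\sum\ell_l$. It strictly contains the parallelogram with vertices $\pm v_{k-1}$ and $\pm v_k$, which has area $4\ell_k$. Hence $2\ell_k<\sum\ell_l$.

For sufficiency, set $j=1$ and regard the $\ell_k$ as continuous functions on the closed simplex of weights $(a_1,\dots,a_N)$. They satisfy $\ell_k=0$ for $a_k=0$, and $\ell_k>0$ for $0<a_k<1$. Near the corner $a_k=1$, all vertices are close to $(\pm1,0)$, where the curve has a vertical tangent. There $2\ell_l=|q_l-q_{l-1}|(1+o(1))$ for $l\ne k$, and $2\ell_k=(q_{k-1}+q_k)(1+o(1))$. Thus $\ell_k=(1+o(1))\sum_{l\ne k}\ell_l$. By the hypothesis, the corner has a neighborhood $O_k\subset\{a_k>1/2\}$ in which, except at the corner itself,
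\begin{equation}\label{eq:corner}
\frac{\ell_k}{\ell_k^*}>\frac{\sum_{l\ne k}\ell_l}{\sum_{l\ne k}\ell_l^*}.
\end{equation}
Let $\Xi_k$ be the sum of $\ell_k/\ell_k^*$ and a continuous nonnegative function that is supported in $O_k$ and positive at the corner. Then $\max_l\Xi_l>0$ everywhere, while $\Xi_k=0$ wherever $a_k=0$. Every face of the simplex is therefore covered by those closed sets $\{\Xi_k=\max_l\Xi_l\}$ whose indices label its corners. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, the $N$ sets have a common point. At this point all $\Xi_k$ are equal and positive, so all $a_k$ are positive. The point lies in no $O_k$, because \eqref{eq:corner} would make $\Xi_k$ exceed the others. Hence the $\ell_k$ are proportional to the $\ell_k^*$. Since $\ell_k\propto|j|^{-1/2}$, a choice of $j$ makes them equal.

The polygon also gives a bound at fixed swirl. The triangles lie inside half of the quartic, so
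\begin{equation}
\sum_{k=1}^N\ell_k<\frac{\Gamma(1/4)^2}{4\sqrt{\pi|j|}} .
\end{equation}
Fine polygons approach this value as $N\to\infty$.

Finally, define the horizon potentials
\begin{equation}\label{eq:Phi}
\Phi_{e,k}=\Omega_k\langle\chi\rangle_k-U_k,\qquad
\Phi_{m,k}=\widetilde U_k-\Omega_k\langle\psi\rangle_k ,
\end{equation}
which correspond to the gauge used in \eqref{eq:J}. Appendix~\ref{app:first} proves that
\begin{equation}\label{eq:first}
\delta M=\sum_{k=1}^N\big(\Omega_k\delta J_k+\Phi_{e,k}\delta Q_{e,k}+\Phi_{m,k}\delta Q_{m,k}\big),\qquad M=2\alpha,
\end{equation}
for arbitrary variations of all $N$ parameters, including $j$. There is no entropy term because the temperatures vanish. Rescaling $j$ at fixed $p_k$ changes $M$ and the charges as a length, and the spins as a length squared. Equation \eqref{eq:first} then yields the Smarr relation
\begin{equation}
M=\sum_{k=1}^N\big(2\Omega_kJ_k+\Phi_{e,k}Q_{e,k}+\Phi_{m,k}Q_{m,k}\big).
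\end{equation}
For $N=2$, the mass $M=2c\sigma$ is the sum of the two horizon masses of Ref.~\cite{ZYWC}.

\subsection{Kerr--Newman throats and Kerr/CFT entropy}\label{sec:throat}

Fix a horizon and drop its index. Substitute $\lambda\to\epsilon\lambda$, $t=\ell^2\tau/\epsilon$ and $\phi=\varphi+\Omega t$, and let $\epsilon\to0$. Equations \eqref{eq:limits} give
\begin{equation}
g_{\rm NH}=\Gamma_0\Big(-\lambda^2\dd\tau^2+\frac{\dd\lambda^2}{\lambda^2}+\frac{\dd u^2}{1-u^2}\Big)
+\frac{\ell^4(1-u^2)}{\Gamma_0}\big(\dd\varphi+\lambda\sin\nu\,\dd\tau\big)^2,
\end{equation}
where $\Gamma_0=M_0^2+a_0^2u^2$ and
\begin{equation}
M_0=\ell\cos\frac\nu2,\qquad a_0=\ell\sin\frac\nu2 .
\end{equation}
This is the throat of extremal Kerr--Newman \cite{HMNS}. By \eqref{eq:QJ}, its parameters satisfy $M_0^2-a_0^2=Q^2$ and $M_0a_0=J$.

By \eqref{eq:pots} and \eqref{eq:ZZ}, the horizon value of $\chi+i\psi$ is a ratio of two linear functions of $u$, with denominator proportional to $M_0-ia_0u$. Its values at $u=\pm1$ then fix it:
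\begin{equation}
\chi+i\psi=\langle\chi+i\psi\rangle+(Q_m+iQ_e)\,\frac{M_0u-ia_0}{M_0-ia_0u}.
\end{equation}
Up to the constant, these are the axial potentials of the dyonic Kerr--Newman throat, as written in Ref.~\cite{ZYWC}. The contractions $i_mF=-\dd\chi$ and $i_m{\star F}=-\dd\psi$ determine $F$, so the near-horizon Maxwell fields agree as well.

For $\nu\ne0$, the standard Kerr/CFT boundary conditions \cite{HMNS,CMN} give $c_L=12|J|$ and $T_L=1/(2\pi|\sin\nu|)$. Within that correspondence, the Cardy formula yields $\pi^2c_LT_L/3=\pi\ell^2=\mathcal A/4$ for each rotating member of the chain.

\section{Conclusions}

The swirling Bonnor dihole is the first member of an infinite sequence of exact equilibria. For every $N\ge2$ and every $j\neq0$, the swirling universe holds $N$ extremal black holes without struts, and $N-1$ further parameters remain free. The balance conditions say that a polygon is inscribed in a quartic, and Eqs.~\eqref{eq:inverse} recover the spacetime from the polygon. A Harrison transformation adds two parameters. Without the swirl, the same seeds allow at most three holes.

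The exterior is globally hyperbolic, and each horizon has an analytic extension with a Kerr--Newman throat. In the purely swirling family with $N\ge3$, the horizon sizes are restricted only by the polygon inequalities, and the first law holds for all variations.

We do not claim that these are all the extremal equilibria. For generic parameters, all but one of the magnetic charges of the seed have the same sign. Closed forms for other sign patterns or for nonzero temperatures are not obtained here, and we have not studied stability.

\appendix

\section{The field equations and the potential matrix}\label{app:field}

Write $w=\partial R$ and note that $\partial\rho=-i$. Term-by-term differentiation of \eqref{eq:RLK} gives
\begin{equation}\label{eq:ids}
\partial\bar w=\mu,\qquad \bar w-w=2i\rho\mu,\qquad
\partial L=2R-i\rho w,\qquad \partial K=3L-i\rho R-\rho^2w .
\end{equation}
The seed is
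\begin{equation}\label{eq:Texp}
\alpha\T=\frac{R^2}{w}-L-i\rho R,\qquad \alpha Y=\rho R\Big(\frac{R\mu}{|w|^2}-1\Big).
\end{equation}
Define the real functions
\[
E_0=-\frac{2\alpha}R,\qquad E_1=\frac{2L}R-3z,\qquad E_2=\frac2\alpha\Big(K-\frac{L^2}R\Big).
\]
From \eqref{eq:ids},
\[
\partial E_0=\frac{2\alpha w}{R^2},\qquad
\partial E_1=1-\frac{2w(L+i\rho R)}{R^2},\qquad
\partial E_2=\frac{2(L+i\rho R)}{\alpha}\Big[\frac{w(L+i\rho R)}{R^2}-1\Big].
\]
Comparison with \eqref{eq:Texp} shows that
\begin{equation}\label{eq:chain}
\partial E_1=\T\,\partial E_0-1,\qquad \partial E_2=\T\,(\partial E_1-1).
\end{equation}
Differentiating \eqref{eq:Texp} and its conjugate gives
\[
\alpha\,\partial\T=-R-\frac{R^2\partial w}{w^2},\qquad
\alpha\,\partial\bar\T=\frac{2Rw}{\bar w}-\frac{R^2\mu}{\bar w^2}-R+2i\rho w .
\]
These are equivalent to
\begin{equation}\label{eq:dT}
\rho\,\partial\T=Y-\frac{2\rho\,\partial\ln|w|^2}{\partial E_0},\qquad
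\rho\,\partial\bar\T=-Y+iY^2\partial E_0 .
\end{equation}
The first uses $\partial\ln|w|^2=\partial w/w+\mu/\bar w$. The second follows by expanding $Y^2$ and replacing one factor $2i\rho\mu$ by $\bar w-w$ in each term that contains $\mu$.

Solve the second of Eqs.~\eqref{eq:dT} for $\partial E_0$, and substitute the result successively into \eqref{eq:chain}. Using $iY\partial n=1-i\rho\,\partial X/(2X)$, we find
\begin{equation}
\begin{aligned}
\partial E_0&=\partial n-\frac{i\rho}X\partial A_m,\\
\partial E_1&=\partial(nA_m)-\frac{i\rho}{2X}\partial S,\\
\partial E_2&=\partial(nS)-\frac{i\rho}X(A_m\partial S-S\partial A_m).
\end{aligned}
\end{equation}
Thus $\B_{11}=n-E_0$, $\B_{12}=nA_m-E_1$ and $\B_{22}=nS-E_2$ solve \eqref{eq:Bcomp}. This proves \eqref{eq:B} and the first two of Eqs.~\eqref{eq:seedeq}.

For the third equation, multiply the two relations \eqref{eq:dT} and use $\partial\bar\T-\partial\T=-2i\partial Y$. The result is
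\[
\rho^2\,\partial\T\,\partial\bar\T=Y^2-2i\rho Y\partial Y-2i\rho Y^2\partial\ln|w|^2 .
\]
Hence $i\rho\,\partial\T\,\partial\bar\T/X=\partial\ln(Y^2|w|^4/\rho)$. Since $\rho\Lambda=Y|w|^2$, this is the required equation.

\section{Regular horizon charts}\label{app:horizon}

We adapt the charts of Ref.~\cite{ZYWC}. In the coordinates \eqref{eq:polar}, set $r_k=\lambda$ and allow $\lambda$ to take small values of either sign. The functions $R$, $L$, $K$, $R_z$ and $\lambda\mu$ are analytic in $(\lambda,u)$ for $-1\le u\le1$. So is $\re Z$, and $\im Z$ is $\sqrt{1-u^2}$ times an analytic function. It follows that $\re(ZZ^\dagger)$, $W$ and $\lambda\Lambda$ are analytic. Balance gives $W=1$ at $u=\pm1$ for $\lambda>0$, and hence for all small $\lambda$.

Put $u=\cos\theta$ and $\hat p=(p_{k-1}+p_k)/2$. At $\lambda=0$ we have $Z_1=\hat p+a_ke^{-i\theta}$ and $Z_2=y_k^2-s_kZ_1$. Therefore $Z=e^{-i\theta/2}[v_k\cos(\theta/2)+iv_{k-1}\sin(\theta/2)]$, and
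\begin{equation}\label{eq:ZZ}
\re(ZZ^\dagger)\big|_{\lambda=0}=\frac{1+u}2\,v_kv_k^{\mathsf T}+\frac{1-u}2\,v_{k-1}v_{k-1}^{\mathsf T}.
\end{equation}
Thus $W=\frac14|(1+u)e^{i\vartheta_k}+(1-u)e^{i\vartheta_{k-1}}|^2$ on the horizon. This is the value in \eqref{eq:limits}, and it is at least $1/2$.

With $\mu_k=\sum_{l\ne k}a_l/|z_k-z_l|$, we have
\[
R=f_k+(a_k+\hat pu)\lambda+O(\lambda^2),\qquad
\mu=\frac{a_k}\lambda+\mu_k+O(\lambda),\qquad
|Z_1|^2=a_k^2+2a_k\hat pu+\hat p^2+O(\lambda).
\]
The terms linear in $u$ cancel in \eqref{eq:Lambda}, leaving
\begin{equation}\label{eq:Lexp}
\Lambda=\frac{\ell_k}\lambda+e_k+O(\lambda),\qquad
e_k=\frac{f_k}\alpha\big(a_k^2-\hat p^2+f_k\mu_k\big).
\end{equation}
Consequently $\G$ is analytic and vanishes at $\lambda=0$, and $\B$ is analytic with a constant horizon value $\B_k$. The radial part of \eqref{eq:Bmatrix} reads $\partial_\lambda\B=-\lambda^{-2}\sym(\G\varepsilon\,\partial_u\G)$. Inserting \eqref{eq:ZZ} and $v_k^{\mathsf T}\varepsilon v_{k-1}=2\ell_k$ gives
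\begin{equation}\label{eq:Bexp}
\B=\B_k+\frac\lambda{\ell_k}\sym(v_kv_{k-1}^{\mathsf T})+O(\lambda^2).
\end{equation}
The first-order term is again independent of $u$. In $\omega$ its coefficient is $2j(\xi_k\eta_{k-1}+\eta_k\xi_{k-1})/\ell_k=-\sin\nu_k/\ell_k^2$. This completes the proof of \eqref{eq:limits}.

Define ingoing coordinates by
\begin{equation}
\dd t_+=\dd t+T\dd\lambda,\qquad
T=\frac{\ell_k^2}{\lambda^2}+\frac{2\ell_ke_k}\lambda,\qquad
\varphi_+=\phi-\Omega_kt-\sin\nu_k\ln\lambda .
\end{equation}
Then $\dd\phi-\omega\dd t=\dd\varphi_++\mathsf a$, where
\[
\mathsf a=-(\omega-\Omega_k)\dd t_++\Big[(\omega-\Omega_k)T+\frac{\sin\nu_k}\lambda\Big]\dd\lambda
\]
is analytic by \eqref{eq:limits}. The metric becomes
\begin{equation}\label{eq:ingoing}
\begin{aligned}
g={}&W\Big[-\frac{\dd t_+^2}{\Lambda^2}+\frac{2T}{\Lambda^2}\dd t_+\dd\lambda
+(\Lambda^2-T)\Big(1+\frac T{\Lambda^2}\Big)\dd\lambda^2\Big]\\
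&+(\lambda\Lambda)^2\Big[\frac{W\dd u^2}{1-u^2}+\frac{1-u^2}W(\dd\varphi_++\mathsf a)^2\Big].
\end{aligned}
\end{equation}
By \eqref{eq:Lexp}, the functions $\Lambda^{-2}$, $\Lambda^2-T$ and $T/\Lambda^2$ are analytic, and the last equals $1$ at $\lambda=0$. Also $W-1$ is an analytic multiple of $1-u^2$. The second bracket is therefore the round metric on $S^2$ plus a quadratic form, with analytic coefficients, in $\dd u$, $(1-u^2)\dd\varphi_+$ and $\mathsf a$. These one-forms are analytic at the poles.

At $\lambda=0$ we have $g(\partial_{t_+},\cdot)=W\dd\lambda$, and the angular metric is positive definite. Hence \eqref{eq:ingoing} is an analytic Lorentz metric on $\mathbb R\times(-\lambda_0,\lambda_0)\times S^2$ for some $\lambda_0>0$. The Killing field $\partial_{t_+}=\partial_t+\Omega_k\partial_\phi$ has squared norm $O(\lambda^2)$, so $\lambda=0$ is a degenerate Killing horizon.

In this chart the gauge potential is
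\[
A=U\dd t_+-UT\dd\lambda+\chi(\dd\varphi_++\mathsf a).
\]
By \eqref{eq:Bexp}, the singular part of $UT\dd\lambda$ depends only on $\lambda$, and a gauge transformation removes it. Subtracting $\chi_k\dd\varphi_+$ or $\chi_{k-1}\dd\varphi_+$ then makes $A$ analytic near the pole $u=1$ or $u=-1$, respectively. Thus $F$ is analytic, and the field equations continue to hold across the horizon. The isometry $(t,\phi)\mapsto(-t,-\phi)$ provides the outgoing extension.

Attach the $N$ ingoing charts to the exterior. On $\lambda=0$ the gradient of $\lambda$ is the future-directed null vector $W^{-1}\partial_{t_+}$. Every future-directed timelike vector there has $\dd\lambda<0$, so no future-directed timelike curve passes from $\lambda\le0$ to the exterior. On the other hand, every exterior point can be joined to arbitrarily large $r$ by such a curve. In this extension the $N$ Killing horizons are therefore the boundary of the past of the asymptotic region, that is, the event horizon.

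\section{Proof of the first law}\label{app:first}

All quantities in \eqref{eq:first} are analytic in $j\neq0$ and $p_1,\dots,p_{N-1}$, so we may assume that no $p_k$ vanishes. On $I_k$ the seed potential is $A_k=q_k/p_k$. Suppressing the index, we have
\[
H=1+j^2A^4=p^{-4},\qquad \chi=\frac AH,\qquad \psi=\frac{jA^3}H,\qquad h=-\frac{jA^4}H .
\]
Put $\varpi=\delta h-2(\chi\delta\psi-\psi\delta\chi)$. Equations \eqref{eq:Q} and \eqref{eq:J} give
\[
-\tfrac18\Delta_k\varpi=\delta J_k+\langle\chi\rangle_k\delta Q_{e,k}-\langle\psi\rangle_k\delta Q_{m,k}.
\]
The right-hand side of \eqref{eq:first} is therefore
\[
\mathcal R=\sum_{k=1}^N\Big(-\tfrac18\Omega_k\Delta_k\varpi-\tfrac12U_k\Delta_k\delta\psi+\tfrac12\widetilde U_k\Delta_k\delta\chi\Big).
\]

We sum by parts. The outer segments do not contribute, because $A_0=A_N=0$. Along an inner segment, Eqs.~\eqref{eq:Bcomp} reduce to $\dd\B_{12}=A_k\dd\B_{11}+\dd z$ and $\dd\B_{22}=A_k^2\dd\B_{11}+2A_k\dd z$. With $D_k=\widetilde U_{k+1}-\widetilde U_k$, it follows that
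\[
\Omega_{k+1}-\Omega_k=4j(A_kD_k+\beta d_k),\qquad
U_{k+1}-U_k=j(A_k^2D_k+2A_k\beta d_k).
\]
Hence
\[
\mathcal R=-\sum_{k=1}^{N-1}\Big[\frac{D_k}2\big(\delta\chi-jA\varpi-jA^2\delta\psi\big)_k
-\beta d_k\Big(\frac j2\varpi+jA\,\delta\psi\Big)_k\Big].
\]
The variations are
\[
\begin{aligned}
H^2\delta\chi&=(4-3H)\delta A-2jA^5\delta j,\\
H^2\delta\psi&=jA^2(4-H)\delta A+A^3(2-H)\delta j,\\
H^2\varpi&=-8jA^3\delta A-A^4(4-H)\delta j .
\end{aligned}
\]
They give $\delta\chi-jA\varpi-jA^2\delta\psi=\delta A$ and $\frac j2\varpi+jA\,\delta\psi=-\frac14\delta\ln H=\delta p/p$. Summing by parts once more and using $\widetilde U_k=2\alpha/f_k=2\beta/y_k$, we obtain
\begin{equation}\label{eq:R}
\mathcal R=\beta\sum_{k=1}^N\frac{\delta(A_k-A_{k-1})}{y_k}+\beta\sum_{k=1}^{N-1}d_k\frac{\delta p_k}{p_k}.
\end{equation}

It remains to vary the mass. Let $\gamma_k=p_k^{-1}-p_{k-1}^{-1}$. The edge equation \eqref{eq:edge} gives $A_k-A_{k-1}=y_k^2\gamma_k$. Substituting $d_k=(y_{k+1}-y_k)/p_k$ into \eqref{eq:inverse} gives $2\beta=\sum y_k\gamma_k$. Since $2\delta(y\gamma)=y^{-1}\delta(y^2\gamma)+y\,\delta\gamma$,
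\[
4\,\delta\beta=\sum_{k=1}^N\frac{\delta(A_k-A_{k-1})}{y_k}+\sum_{k=1}^Ny_k\delta\gamma_k,\qquad
\sum_{k=1}^Ny_k\delta\gamma_k=\sum_{k=1}^{N-1}d_k\frac{\delta p_k}{p_k}.
\]
Comparison with \eqref{eq:R} gives $\mathcal R=4\beta\,\delta\beta=\delta M$.

\end{document}
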